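\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,a4wide}

\def\kk{\Bbbk}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}_1}
\def\RR{\mathcal{R}}
\def\SS{\mathcal{S}}
\def\TT{\mathcal{T}}
\def\OO{\mathrm{O}}
\def\s{\mathfrak{s}}
\def\d{\mathfrak{d}}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\Sym{\mathfrak{S}}
\def\Alt{\mathfrak{A}}
\def\End{\mathrm{End}}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\title{Rotation algebras of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

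\begin{document}

\begin{abstract}
For every finite group $W$ generated by complex reflections of order $2$, we
prove that the Lie algebra generated by the commutators of reflections contains
the derived algebra of the even part of the infinitesimal Hecke algebra, and we
compute its center. Only the Coxeter types ADE had been treated before. We list
the Coxeter groups for which the commutators generate the whole even part.
Finally, we prove Marin's conjecture that analogues of Drinfeld's rational even
associators exist for all finite Coxeter groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W\subset \mathrm{GL}_n(\C)$ be a finite group generated by its set $\RR$ of
reflections of order $2$, and let $\kk$ be a field of characteristic $0$. The
Lie subalgebra $\HH$ of $\kk W$ generated by $\RR$ is called the infinitesimal
Hecke algebra. Marin decomposed it into simple factors in \cite{LT07,IH2} (see
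also \cite{DK} for types $B$ and $D$), and showed that it governs the Zariski
closure of the braid group in the generic Hecke algebra. In \cite{IH4} he studied
its $\Z/2$-grading, which reflects the unitary structures on the representations
of the braid group.

Let $\eps=\det : W\to\{\pm1\}$, and let $\OO=\ker\eps$ be the rotation subgroup.
We write $\HH^r$ for the span of the iterated brackets of $r$ reflections. The
even part of $\HH$ is $\HH_0=\sum_{r\geq 1}\HH^{2r}\subset\kk\OO$; the Lie algebra
$\HH^0_{\mathrm{tail}}$ of \cite{IH4} is $\kk(h^2)\HH_0$.

\begin{defi}[\cite{IH4}]
The rotation algebra $\AA$ is the Lie subalgebra of $\kk\OO$ generated by $\HH^2$,
that is, by the elements $st-ts$ with $s,t\in\RR$.
\end{defi}

The question raised in \cite{IH4} is whether $\HH_0$ can be recovered from $\AA$.
It is studied there for Coxeter groups of type ADE, by an induction which relies
on branching rules and on computer calculations, and Theorem 1.7 of that paper
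states that $\AA=\HH_0$ in these types. This statement needs a correction. What
\S\S8--9 of \cite{IH4} compute (outside $A_2$, $A_3$, $D_4$) is a semisimple Lie
algebra, whereas $\HH_0$ can have a center. For instance, the dimensions recorded
in \cite{IH4} for type $D_5$ are $390$ for $\AA$ and $391$ for $\HH_0$. Our main
result is that the center is the only obstruction, for every $W$. A prime will
denote a derived subalgebra or subgroup.

\begin{theor}\label{main}
For every finite $2$-reflection group $W$, we have $\AA'=\HH_0'$. In particular,
$\AA$ is an ideal of $\HH_0$ and $\HH_0=\AA+Z(\HH_0)$.
\end{theor}

Both Lie algebras are direct sums over the irreducible factors of $W$, and they
coincide in rank at most $2$ (proposition \ref{rank2}). In higher rank, the next
statement completes the description of $\AA=\HH_0'\oplus Z(\AA)$. We regard
$\Sym_4$ as $G(2,2,3)$.

\begin{theor}\label{center}
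Let $W$ be irreducible of rank at least $3$. Then
$$
\dim Z(\AA)=\begin{cases}
\lfloor\frac{e-1}{2}\rfloor+\gcd(3,e)&\text{if $W=G(e,e,3)$ or $G(2e,e,3)$,}\\
1&\text{if $W=G(e,e,4)$ or $G(2e,e,4)$,}\\
2&\text{if $W=F_4$,}
\end{cases}
$$
and $\AA=\HH_0'$ in all other cases.
\end{theor}

For Coxeter groups we decide when the commutators generate all of $\HH_0$. In rank
at least $3$, this happens only finitely many times.

\begin{theor}\label{equality}
Let $W$ be an irreducible finite Coxeter group. Then $\AA=\HH_0$ if and only if
$W$ has one of the following types:
\begin{itemize}
\item $A_n$ with $n\leq 6$ or $n\in\{9,10,13,14,18,22\}$;
\item $B_n$ with $n\in\{3,4,5,7,11,15,19,23\}$;
\item $D_6$, $D_7$, $D_{11}$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, $I_2(m)$.
\end{itemize}
\end{theor}

The proof of theorem \ref{main} uses the Shephard--Todd classification. It needs
no computer calculation, no induction on the rank, and no prior knowledge of
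$\HH$. Given a simple ideal $\s$ of $\AA$, we consider the representations in which
it acts nontrivially. If the reflections span a Lie triple system there, then
$\HH_0$ acts through $\HH^2$. If they do not, this is already visible on a subgroup
of rank $3$. That subgroup provides three orthogonal idempotents, and these force
$\s$ to be an ideal in the Lie algebra of all skew elements of the associative
algebra generated by $\AA$. The use of Peirce decompositions in this last step is
in the tradition of Herstein \cite{He} and of root-graded Lie algebras \cite{BM};
see also \cite{AAJZ}.

The link between $\HH_0$ and the braid group $B$ of $W$ is made in \cite{IH4}
through morphisms $B\to W\ltimes\exp\widehat\TT$, where $\TT$ is the holonomy Lie
algebra of the reflection arrangement and $t_s$, $s\in\RR$, are its generators.
Monodromy provides such morphisms over $\C$. Their existence over $\Q$ is
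conjectured in \cite[Conjecture 1]{IH3}, and an even refinement for Coxeter groups
is \cite[Conjecture 6.1]{IH4}. The latter was known in type $A$ by Drinfeld
\cite{Dr}, and in types $B$ and $I_2(m)$ by \cite[\S6]{IH4}, which builds on
\cite{En} for type $B$. We prove both statements for the groups considered here.

\begin{theor}\label{assoc}
For every finite $2$-reflection group $W$ there is a morphism
$\Phi:B\to W\ltimes\exp\widehat\TT$, defined over $\Q$, which sends each braided
reflection $\mathbf s$ over $s\in\RR$ to a conjugate of $s\exp t_s$ under
$\exp\widehat\TT$. If $W$ is a Coxeter group, $\Phi$ can be chosen so that, for the
Artin generators, the conjugating elements lie in $\exp\widehat\TT_{\mathrm{even}}$.
\end{theor}

The weak BMR conjecture is now a theorem (see \cite{Et}). Hence the isomorphisms
$H(q)\simeq\kk((h))W$ used in \cite{IH4} exist over every $\kk$, and the statements
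of \cite[\S6]{IH4} which assume Conjecture 6.1 become unconditional. We do not
address the other problem of \cite{IH4}, namely the description of each individual
space $\HH^r$.

\section{Rotation algebras : general facts}

The Lie algebras $\AA$ and $\HH_0$ are defined over $\Q$, so we take $\kk=\C$ until
section \ref{secassoc}. For standard facts on reflection groups we refer to
\cite{LT} and \cite[Appendix C]{OT}.

\subsection{The associative envelope}

Let $a\mapsto a^*$ be the linear anti-automorphism of $\C W$ such that
$g^*=g^{-1}$. For a $*$-stable subalgebra $\CC$ we put
$\CC^-=\{a\in\CC\mid a^*=-a\}$. For a subgroup $K$ we put $\LL(K)=(\C K)^-$ and
$p_K=|K|^{-1}\sum_{g\in K}g$. We write $x_g=g-g^{-1}$ and
$\SS=\{st\mid s,t\in\RR\}$. The set $\SS$ is stable under conjugation and under
taking powers, and the $x_g$ with $g\in\SS$ span $\HH^2$.

On $\HH^r$ we have $a^*=(-1)^{r-1}a$, so that $\AA\subset\HH_0\subset\LL(\OO)$. These
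Lie algebras are spanned by real skew-symmetric matrices in the regular
representation. They are thus reductive, and act semisimply on every $W$-module.
Let $\BB$ be the unital associative algebra generated by $\AA$. It is semisimple
and $*$-stable, and $Z(\AA)\subset Z(\BB)$. The next lemma is a variant of remarks
made in \cite[\S7]{IH4}.

\begin{lemma}\label{exp}
For $g\in\SS$, let $\pi_\zeta(g)\in\C\langle g\rangle$ be the projector attached to
the eigenvalue $\zeta$. Then $\pi_\zeta(g)-\pi_{\bar\zeta}(g)\in\HH^2$. Moreover
$W'\subset\BB$, and every subspace of $\C W$ normalized by $\AA$ is stable under
conjugation by $W'$.
\end{lemma}

\begin{proof}
If $g$ has order $N$, the difference is $N^{-1}\sum_k\zeta^{-k}x_{g^k}$. It follows
that $g^2=\exp a$ for some $a\in\HH^2$. The commutators $(st)^2$ generate $W'$.
\end{proof}

Assume that $W$ is irreducible of rank at least $3$. If $W$ is neither $G(2e,e,n)$
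nor $F_4$, it has a single class of reflections. Then $W'=\OO$ and $\BB=\C\OO$.

In the two remaining cases there are two classes, and $W'$ has index $2$ in $\OO$.
We call $r=st$ \emph{mixed} if the reflections $s,t$ are not conjugate and do not
commute. Such an $r$ is a $4$-cycle in the rotation subgroup $\Sym_4$ of a
reflection subgroup of type $B_3$. Therefore
\begin{equation}\label{mixed}
x_r=(1-r^2)r,\qquad r^2\in W'',\qquad
\text{$r$ is inverted by an element of $W'$.}
\end{equation}
Let $Q$ be the normal subgroup generated by the squares of the mixed elements. Then
$W/Q$ is $G(e,e,n)\times\Z/2$, respectively $\Sym_3\times\Sym_3$, and each class of
reflections generates one of the two factors.

\begin{lemma}\label{envelope}
Let $W$ be irreducible of rank at least $3$. Then $\HH_0\subset\BB^-$. If $W$ has
two classes of reflections, then $\BB=\C W'+(1-p_Q)\C\OO$.
\end{lemma}

\begin{proof}
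We may assume that there are two classes. Fix $r_0\in\OO\setminus W'$. The set of
$a\in\C W'$ with $ar_0\in\BB$ is a two-sided ideal of $\C W'$. By \eqref{mixed} it
contains $1-r^2$ for every mixed $r$, hence it contains $1-p_Q$. So $\BB$ contains
the algebra $\C W'+(1-p_Q)\C\OO$. It remains to see that this algebra contains
$\HH_0$. A bracket of even length which is not in $\C W'$ involves both classes. It
therefore vanishes in $\C[W/Q]$, that is, it lies in $(1-p_Q)\C\OO$.
\end{proof}

\subsection{Preliminaries on Peirce decompositions}

Let $\s\subset(\C W)^-$ be a simple Lie algebra, and let $\CC$ be the span of the
nonempty products of elements of $\s$. This is a $*$-stable semisimple algebra. Its
unit $f$ acts on any $W$-module as the projector onto the sum of the nontrivial
simple $\s$-submodules.

\begin{lemma}\label{peirce}
Let $F_0,F_1,F_2\in\C W$ be $*$-invariant orthogonal idempotents with sum $f$.
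Assume that, for each $j$, conjugation by $1-2F_j$ induces a nontrivial
automorphism $\theta_j$ of $\s$. Then $\s$ is an ideal of $\CC^-$. Moreover
$F_j\in\CC$ and $\CC=\CC F_j\CC$ for each $j$.
\end{lemma}

\begin{proof}
Throughout, $\{i,j,k\}=\{0,1,2\}$. Put $M_{ij}=F_i\s F_j$, so that
$M_{ij}^*=M_{ji}$. The joint eigenspaces of the $\theta_j$ on $\s$ are the
block-diagonal part of $\s$ and the three spaces
$$\s_{ij}=\{F_iaF_j+F_jaF_i\mid a\in\s\}=\{m-m^*\mid m\in M_{ij}\}.$$
The $(-1)$-eigenspace of $\theta_j$ is $\mathfrak q=\s_{ij}\oplus\s_{jk}$. As
$\mathfrak q+[\mathfrak q,\mathfrak q]$ is a nonzero ideal, it equals $\s$. Thus the
three off-diagonal spaces generate $\s$, and $\s_{ik}=[\s_{ij},\s_{jk}]$. For
$m\in M_{ij}$ and $n\in M_{jk}$ we have
$$(m-m^*)(n-n^*)=mn,\qquad [m-m^*,n-n^*]=mn-(mn)^*.$$
Hence $M_{ik}=M_{ij}M_{jk}\subset\CC$, where a product of subspaces means the span
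of the products.

Now $M_{ij}M_{ji}=M_{ij}M_{jk}M_{ki}=M_{ik}M_{ki}$, and we denote this space by
$M_{ii}$. We get $M_{ii}M_{ij}=M_{ik}M_{ki}M_{ij}=M_{ij}$, and likewise
$M_{ji}M_{ii}=M_{ji}$ and $M_{ii}M_{ii}=M_{ii}$. So $M_{ab}M_{bc}=M_{ac}$ for all
$a,b,c$. The direct sum of the nine spaces $M_{ab}$ is therefore a subalgebra of
$\CC$ containing $\s$, hence it is $\CC$. This gives $F_j=F_jfF_j\in M_{jj}$ and
$\CC=\CC F_j\CC$.

Finally, the off-diagonal part of $\CC^-$ is $\s_{01}\oplus\s_{02}\oplus\s_{12}$. It
is normalized by the block-diagonal part of $\CC^-$, and it generates $\s$. So
$\CC^-$ normalizes $\s$.
\end{proof}

\section{Small rank}

\subsection{Rank 2}

\begin{prop}\label{rank2}
If $W$ is irreducible of rank at most $2$, then $\HH^2=\AA=\HH_0=\LL(\OO)$.
\end{prop}

\begin{proof}
It suffices to show that $\OO=\SS$. This is clear in rank $1$ and for dihedral
groups. In $G(2e,e,2)$, a diagonal element of $\OO$ is a product of two antidiagonal
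reflections, and an antidiagonal one is a product of two reflections, one of each
kind. For $G_{12}$, $G_{13}$, $G_{22}$ we have $-\RR=\RR$, and the image
$\OO/\{\pm1\}$ of $\OO$ in $\mathrm{PGL}_2(\C)$ is $\Alt_4$, $\Sym_4$, $\Alt_5$
respectively. The reflections map onto the transpositions of $\Sym_4$, the
involutions of $\Sym_4$, and the involutions of $\Alt_5$. In each case the products
of two of them exhaust $\OO/\{\pm1\}$.
\end{proof}

\subsection{Flat modules and splittings}

Let $W$ be irreducible of rank at least $3$. We call \emph{monomial} the groups
$\Sym_n$, $G(e,e,n)$, $G(2e,e,n)$, and \emph{exceptional} the other ones. An element
is \emph{odd} if it is not in $\OO$. If $W$ is exceptional, we call
\emph{admissible} all odd elements and all elements of order $3$ in $\SS$. If $W$ is
monomial, we reserve this word for the non-diagonal reflections and the
non-diagonal elements of order $3$ in $\SS$.

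\begin{defi}
A $W$-module $(\rho,V)$ is \emph{flat} if $\rho(\HH^3)\subset\rho(\HH^1)$. A
\emph{splitting} of $V$ is a pair $x,y\in\AA$ whose images in $\End(V)$ satisfy:
\begin{itemize}
\item[(S1)] $x^3=x$, $y^3=y$ and $xy=yx=0$;
\item[(S2)] each of the idempotents $x^2$, $y^2$, $1-x^2-y^2$ is nonzero and commutes
with some admissible odd element;
\item[(S3)] the ideal of $\rho(\AA)$ generated by $x$ and $y$ contains $\rho(x_c)$
for some admissible $c$ of order $3$.
\end{itemize}
\end{defi}

The rest of this section proves the following dichotomy.

\begin{prop}\label{rank3}
If $W$ is irreducible of rank $3$, every $W$-module is flat or has a splitting.
\end{prop}

\begin{lemma}\label{flat}
Let $U$ be a flat irreducible $W$-module. Then any direct sum of copies of $U$,
$U^*$, $U\otimes\eps$, $U^*\otimes\eps$ and of linear characters is flat.
\end{lemma}

\begin{proof}
Let $z\in\HH^3$, and choose $a\in\HH^1$ acting like $z$ on $U$. Write $a=a'+a''$,
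where $a'$ is a combination of differences of conjugate reflections and $a''$ is
central. Both $z$ and $a'$ have trace $0$ in every representation. So the scalar by
which $a''$ acts on $U$ is $0$, and $z-a'$ kills $U$ and all linear characters. As
$z-a'$ is a $*$-invariant combination of odd elements, it also kills the three other
modules.
\end{proof}

\begin{lemma}\label{split}
Let $c$ be admissible of order $3$, with a nonzero fixed vector in $V$, and let
$\sigma$ be an admissible odd element normalizing $\langle c\rangle$. Let
$\pi\in\End(V)$ be an idempotent commuting with $c$ and $\sigma$. If $\pi x_c$ and
$(1-\pi)x_c$ are nonzero elements of $\rho(\AA)$, then $V$ has a splitting.
\end{lemma}

\begin{proof}
We have $x_c^3=-3x_c$, and $\ker x_c$ is the fixed space of $c$. Divide the two
given elements by $\sqrt{-3}$.
\end{proof}

\subsection{The groups $G(m,m,3)$}\label{gmm3}

Let $m\geq2$ and $\xi=\exp(2i\pi/m)$. The diagonal subgroup $T$ is generated by
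$$g_1=\diag(1,\xi,\xi^{-1}),\quad g_2=\diag(\xi^{-1},1,\xi),\quad
g_3=\diag(\xi,\xi^{-1},1),$$
which lie in $\SS$. We have $W'=\OO=T\rtimes\langle c_0\rangle$ and $W''=[T,c_0]$,
where $c_0$ is a cyclic permutation matrix. We identify a character (or
\emph{weight}) $g_i\mapsto\xi^{a_i}$ of $T$ with the triple $a\in(\Z/m)^3$, whose
entries sum to $0$. The element $c_0$ permutes the entries cyclically. A
transposition exchanges two of them and changes all signs. The primitive idempotents
$\delta_a\in\C T$ satisfy $\delta_a^*=\delta_{-a}$.

The \emph{family} of $a$ is the set $\Omega$ of all permutations of $a$ and $-a$. The
idempotent $\delta_\Omega=\sum_{a\in\Omega}\delta_a$ is $*$-invariant and central in
$\C W$. An irreducible $\OO$-module has dimension $1$ if it has a weight with three
equal entries, and dimension $3$ otherwise.

All elements of $Tc_0$ are admissible of order $3$. So $u-u^*\in\HH^2$ for every $u$
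in their span. In particular $\delta_\Omega x_c\in\AA$ for $c\in Tc_0$. Let $E$ be an
irreducible $\OO$-module of dimension $3$, and let $\d_E$ be the corresponding simple
ideal of $\LL(\OO)$. It is $\so(E)$ if $E\simeq E^*$, and $\sl(E)$ otherwise. When
$a$ runs through the weights of $E$, the elements $u=\delta_ac_0$ are the matrix
units $E_{12},E_{23},E_{31}$ in the factor $\End(E)$ of $\C\OO$. The three elements
$u-u^*$ generate $\d_E$, whence
\begin{equation}\label{dE}
\d_E\subset\AA .
\end{equation}
Now let $V$ be a $W$-module.

\subsubsection*{Case 1: every weight of $V$ has three equal entries}
Then $V$ factors through $W/W''$. The group $\OO/W''$ is abelian of order $3$ or $9$,
and the reflections act on it by inversion. So every odd element of $W/W''$ is the
image of a reflection, and $V$ is flat.

\medskip

Otherwise, let $\Omega$ be the family of a weight of $V$ whose entries are not all
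equal. Each $c\in Tc_0$ has three distinct eigenvalues on $\delta_\Omega V$. If
$(1-\delta_\Omega)x_c$ is nonzero on $V$ for some such $c$, lemma \ref{split} gives
a splitting. Since $Tc_0$ generates $\OO$, we may thus assume that $\OO$ acts
trivially on $(1-\delta_\Omega)V$. Two cases remain.

\subsubsection*{Case 2: $\Omega$ contains $(0,d,-d)$, with $d\neq0$}
Let $U$ be the representation obtained by raising the nonzero matrix entries to the
$d$-th power. The irreducible $W$-modules with weights in $\Omega$ are $U$, $U^*$ and
their products with $\eps$. The reflections act on $U$ by the matrices
$\xi^{kd}E_{ij}+\xi^{-kd}E_{ji}+E_{ll}$, where $\{i,j,l\}=\{1,2,3\}$. If $2d\neq0$
they span $\gl_3$. If $2d=0$ they span the symmetric matrices, and $\HH^3$ also acts
by symmetric matrices. So $U$ is flat, and so is $V$ by lemma \ref{flat}.

\subsubsection*{Case 3: the weights in $\Omega$ have no zero entry}
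Choose $(u,v,w)\in\Omega$ with $u\notin\{v,w\}$, and with $2u\neq0$ if possible.
Since $u+v$ and $u+w$ are nonzero, every triple of $\Omega$ has exactly one entry in
$\{\pm u\}$. If $2u=0$, then $v=w$ and $2v\neq0$, because $\Z/m$ has at most one
element of order $2$. Put $h_i(d)=\pi_{\xi^d}(g_i)-\pi_{\xi^{-d}}(g_i)\in\AA$, and
$$
z_i=\begin{cases}h_i(u)&\text{if }2u\neq0,\\
\frac12\bigl(h_j(v)+h_l(v)-h_i(v)\bigr)&\text{if }2u=0,\end{cases}
\qquad\{i,j,l\}=\{1,2,3\}.
$$
Then $z_i$ kills the weight $0$. On a weight $a\in\Omega$ it acts by $\pm1$ if
$a_i=\pm u$, and by $0$ otherwise. So $x=z_1$ and $y=z_2$ satisfy (S1). They satisfy
(S2) as well, since each of the three idempotents is nonzero and commutes with a
transposition. Finally, $z_1$ has rank $1$ on each irreducible $\OO$-module $E$ with
weights in $\Omega$. By \eqref{dE}, the ideal generated by $z_1$ contains all these
$\d_E$. It thus contains $\delta_\Omega x_{c_0}$, which acts on $V$ like $x_{c_0}$.
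This proves (S3).

\subsection{The groups $G(2e,e,3)$}

Let $W_1=G(2e,2e,3)$, a subgroup of index $2$. A splitting for $W_1$ is a splitting
for $W$, so we may assume that the restriction of $V$ falls under Case 1 or Case 2.
Let $t_1,t_2,t_3$ be the diagonal reflections. The element $t_it_j=g_l^e$ acts on
the weight $a$ by $(-1)^{a_l}$.

In Case 1 we have $3a_l=0$, so $a_l$ is even. In this case, and in Case 2 with $d$
even, the $t_i$ coincide on $V$ and hence commute there with $W$. All brackets
involving them act by $0$, and $V$ is flat because it is flat for $W_1$.

In Case 2 with $d$ odd, the module $U$ extends to $W$ by the same formula. Let
$\eta$ be the linear character with kernel $W_1$. Both $U$ and $U\otimes\eta$ are
flat, for the same reason as before. Up to duality and multiplication by $\eps$,
every nonlinear constituent of $V$ is $U$ or $U\otimes\eta$. If only one of these
two types occurs, lemma \ref{flat} applies.

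Assume that both occur. Let $\d$ be $\so_3$ if $2d=0$, and $\sl_3$ otherwise. By
\eqref{dE}, the image of $\AA$ on $U\oplus(U\otimes\eta)$ contains a diagonal copy of
$\d$. For $r$ mixed, $x_r$ acts as $(a,-a)$ with $0\neq a\in\d$. So the image contains
$\d\times\d$, and some element of $\AA$ acts like $x_{c_0}$ on $U$ and by $0$ on
$U\otimes\eta$. This element lies in $\LL(\OO)$ and kills the linear characters.
It therefore acts on $V$ as $\pi x_{c_0}$, where $\pi$ is the projector onto the
constituents of the first type. Lemma \ref{split} gives a splitting.

\subsection{The groups $H_3$, $G_{24}$ and $G_{27}$}

Here $W=\{\pm1\}\times\OO$, with $\OO=\Alt_5$, $\mathrm{PSL}_2(7)$, $3.\Alt_6$
respectively. The reflections are the $-g$, for $g$ an involution of $\OO$. We shall
apply lemma \ref{split} with $\sigma=-1$.

Let $K\subset\OO$ be isomorphic to $\Sym_4$ or $\Alt_5$. Each element of $K$ is a
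product of two involutions, so $\LL(K)\subset\HH^2$. An element of order $3$ of $K$
acts nontrivially on the irreducible $K$-modules of dimension $>1$, and has a fixed
vector in those of dimension $>2$. Taking for $\pi$ a central idempotent of $\C K$,
we get:
\begin{itemize}
\item[$(*)$] if the restriction of $V$ to $K$ has two non-isomorphic constituents of
dimension $>1$, then $V$ has a splitting.
\end{itemize}

\subsubsection*{Type $H_3$}
The $5$-dimensional irreducible module of $\Alt_5$ restricts to $\Alt_4$ as the sum
of its three nontrivial irreducible modules. If it occurs in $V$, lemma \ref{split}
applies with $c\in\Alt_4$ and $\pi=p_{\Alt_4'}$. By $(*)$ and lemma \ref{flat}, it
remains to show that the irreducible modules $U$ of dimension $3$ and $4$ are flat.
As $\HH^3$ acts by traceless symmetric matrices, it suffices to show that all such
matrices lie in the span of the involutions.

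If $\dim U=3$, they form an irreducible module, and the differences of involutions
span a nonzero submodule. If $\dim U=4$, they form the sum of two irreducible
modules, of dimensions $4$ and $5$. Let $P_1,\dots,P_5$ be the rank one projectors
attached to the five Klein subgroups. The three involutions of the $i$-th one sum
to $4P_i-1$, and these sums span the first module. The difference of two of them is
nonzero and orthogonal to every $P_j$ for the trace form, so it lies in the second.

\subsubsection*{Types $G_{24}$ and $G_{27}$}
The character tables \cite{ATLAS} give the following restrictions to $\Sym_4$ of the
irreducible $\OO$-modules of dimension $>3$. In dimension $5$, one has to choose the
right one among the two classes of subgroups $\Sym_4$.
$$
\begin{array}{c|l||c|l}
5&[2,2]+[3,1]&9&[4]+[2,2]+[3,1]+[2,1,1]\\
6&[4]+[2,2]+[3,1]&10&[1^4]+[3,1]+2[2,1,1]\\
7&[1^4]+[3,1]+[2,1,1]&15&[1^4]+[2,2]+2[3,1]+2[2,1,1]\\
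8&[2,2]+[3,1]+[2,1,1]&&
\end{array}
$$
By $(*)$ we may assume that all nonlinear constituents of $V$ have dimension $3$.
The group $\mathrm{PSL}_2(7)$ has one dual pair of such modules. The group $3.\Alt_6$
has two dual pairs, which restrict to the two different $3$-dimensional modules of a
subgroup $\Alt_5$. By $(*)$ again, we may assume that a single pair $\{U,U^*\}$
occurs. Now $\sl(U)$ is an irreducible $\OO$-module, so it is spanned by differences
of involutions. Thus $U$ is flat, and so is $V$ by lemma \ref{flat}. This ends the
proof of proposition \ref{rank3}.

\section{Rotation algebras : structure theorem}

In this section $W$ is irreducible of rank at least $3$.

\subsection{Subalgebras normalized by $\AA$}

\begin{lemma}\label{generation}
Let $\DD$ be a unital subalgebra of $\BB$ such that $[\AA,\DD]\subset\DD$. If $\DD$
contains an admissible element $c$ of order $3$, then it contains every
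noncommutative simple factor of $\BB$.
\end{lemma}

\begin{proof}
Let $N$ be the group generated by the $W'$-conjugates of $c$. By lemma \ref{exp},
$\DD$ is stable under conjugation by $W'$, so it contains $N$. We shall use the
following observation. If a simple subalgebra $\d\subset\AA$ is normalized, but not
centralized, by some $g\in N$, then $\d\subset\DD$. Indeed, the ideal $\d\cap\DD$ of
$\d$ contains $a-gag^{-1}=[a,g]g^{-1}$ for all $a\in\d$.

Put $b=1-p_{W''}$. We first prove that $b\,\C W'\subset\DD$. This is clear when
$N=W'$.

\emph{Monomial groups of rank $3$.} The group $W'$ is the rotation subgroup of some
$G(m,m,3)\subset W$, and $b\,\C W'$ is the product of the $3\times3$ blocks of $\C W'$.
It is generated by the Lie algebras $\d_E$ of \S\ref{gmm3}, and these lie in $\DD$
by the observation.

\emph{Monomial groups of rank at least $4$.} Here $W'=T\rtimes\Alt_n$ with $n\geq4$,
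where $T$ consists of the diagonal matrices of determinant $1$ with entries in some
cyclic group $\langle\xi\rangle$. The group $N$ maps onto $\Alt_n$. If $c$ moves the
first three coordinates, its commutator with $\diag(\xi,1,1,\xi^{-1},1,\dots)$ is
diagonal with nontrivial entries $\xi$ and $\xi^{-1}$. The conjugates of this matrix
generate $T$, so $N=W'$.

\emph{Exceptional groups other than $F_4$.} Here $W'=\OO$, and this group is perfect.
Indeed it is quasisimple except for $H_4$, $G_{29}$, $G_{31}$ (see \cite{LT}). For
$H_4$ it is a central product of two copies of $\mathrm{SL}_2(5)$, exchanged by $W$.
For $G_{29}$ and $G_{31}$ it is an extension of $\Alt_5$, respectively $\Alt_6$, by a
$2$-group; then $\OO/\OO'$ is a $2$-group, which is trivial because $W$ has no
quotient of order $4$. In all cases the solvable radical $R$ of $\OO$ is central or a
$2$-group, so $c\notin R$, and $\OO/R$ is a minimal normal subgroup of $W/R$. As $c$
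is inverted by a reflection, $N$ is normal in $W$. Hence $NR=\OO$. So $\OO/N$ is both
solvable and perfect, and $N=W'$.

\emph{Type $F_4$.} Let $s_1,\dots,s_4$ be the Coxeter generators, with $r=s_2s_3$ of
order $4$. We may assume that $c=s_1s_2$, and we put $c'=s_3s_4$. We have $W''=Q$.
Since $W=W'\langle s_2,s_3\rangle$, the $W'$-conjugates of $r^2$ generate $Q$. The
group $N$ contains $\langle s_1,s_2,s_3\rangle'\simeq\Alt_4$, which contains $r^2$.
Thus $N=Q\langle c\rangle$ and $W'=N\langle c'\rangle$.

Let $K=\langle s_2,s_3,s_4\rangle'\simeq\Alt_4$. We have $\LL(K)\subset\HH^2$, and the
ideal $\so_3$ of $\LL(K)$ is not centralized by $r^2$. So $\DD$ contains the
$3\times3$ block of $\C K$, and in particular $(1-r^2)c'$. The set
$\{a\in\C N\mid ac'\in\DD\}$ is a two-sided ideal of $\C N$. It is stable under
conjugation by $c'$, hence by $W'$, and it contains $1-r^2$. It therefore contains
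$b=1-p_Q$. So $bc'\in\DD$ and $b\,\C W'\subset\DD$.

\smallskip

We can now conclude. Let $r$ be mixed, and let $q\in W'$ invert $r$. By \eqref{mixed}
we have $x_r=bx_r$ and $2x_r=[x_r,bq]\,bq^{-1}\in\DD$. All other $x_g$ with $g\in\SS$
lie in $\C W'$. Hence $b\BB\subset\DD$, while $(1-b)\BB=(1-b)\C W'$ is commutative.
\end{proof}

\subsection{Simple ideals of $\AA$}

Fix a simple ideal $\s$ of $\AA$, and denote by $a^\s$ the component in $\s$ of
$a\in\AA$. Let $\CC$ be the associative algebra generated by $\s$, and $f$ its unit,
as in lemma \ref{peirce}. Then $\AA$ normalizes $\CC$, the idempotent $f$ is central
in $\BB$, and no simple factor of $f\BB$ is commutative. Let $V$ be the direct sum of
the irreducible $W$-modules on which $\s$ acts nontrivially. The algebra $f\BB$ acts
faithfully on $V$.

\begin{lemma}\label{visible}
\begin{enumerate}
\item If $c$ is admissible of order $3$, then $x_c^\s\neq0$.
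\item If $\sigma$ is admissible and odd, then $V=fV+\sigma fV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $c=1+\frac12(x_c+x_c^2)$. If $x_c^\s=0$, lemma \ref{generation} applies to
the commutant of $\s$ in $\BB$, and shows that it contains $f\BB\supset\s$. This is
absurd.

(2) Let $V_1$ be an irreducible constituent of $V$. Then $fV_1$ is a nonzero
$\BB$-submodule, and it suffices to show that $fV_1+\sigma fV_1$ is $W$-stable. If $W$
has one class of reflections, or if $Q$ acts nontrivially on $V_1$, then $fV_1$ is
$\OO$-stable by lemma \ref{envelope}, and we are done. Otherwise $\BB$ acts on $V_1$
through $W'/Q$, which must then be nonabelian. So $W=G(2e,e,n)$, and the diagonal
reflections act by scalars. Together with $W'$ and $\sigma$, they generate $W$.
\end{proof}

\begin{prop}\label{criterion}
If $V$ has a splitting, then $\s$ is an ideal of $\BB^-$.
\end{prop}

\begin{proof}
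Let $x,y$ be a splitting and $c$ be as in (S3). Put $F_1=fx^2$, $F_2=fy^2$ and
$F_0=f-F_1-F_2$. These are $*$-invariant orthogonal idempotents of $f\BB$. They are
nonzero by (S2) and lemma \ref{visible} (2). We have $1-2F_1=\exp(i\pi fx)$ and
$1-2F_2=\exp(i\pi fy)$, so these elements induce automorphisms $\theta_1,\theta_2$ of
$\s$. The element $1-2F_0$ induces $\theta_0=\theta_1\theta_2$. By (S3) and lemma
\ref{visible} (1), we may assume that $x^\s\neq0$.

We check that no $\theta_j$ is trivial. Suppose that $F_j$ commutes with $\s$. Then
$\{z\in\s\mid zF_j=0\}$ is an ideal of $\s$. It is zero, since $fF_j\neq0$. If
$a\in\AA$ satisfies $aF_j=0$, then $[a,z]F_j=0$ for all $z\in\s$, and therefore
$a^\s=0$. Taking $a=x$ shows that $\theta_0$ and $\theta_2$ are nontrivial. If
$\theta_1$ were trivial, a nonzero $a\in\s$ with $\theta_0(a)=-a$ would satisfy
$a=F_0aF_2+F_2aF_0$, hence $aF_1=0$, which is a contradiction.

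By lemma \ref{peirce}, $\s$ is an ideal of $\CC^-$. It remains to prove that
$\CC=f\BB$. The element $x'=fx-x^\s$ commutes with $\CC$, and
$x'F_0=-x^\s F_0\in\CC$. Hence
$$x'=x'f\in x'\CC F_0\CC=\CC(x'F_0)\CC\subset\CC.$$
So $fx\in\CC$, and similarly $fy\in\CC$. As $\CC\cap f\AA$ is an ideal of $f\AA$,
condition (S3) gives $fx_c\in\CC$, whence $fc\in\CC$. Lemma \ref{generation}, applied
to $\DD=\CC+(1-f)\BB$, yields $\CC=f\BB$.
\end{proof}

\subsection{Proof of theorem \ref{main}}

By proposition \ref{rank2}, we may assume that $W$ is irreducible of rank at least
$3$. We claim that $\HH_0$ normalizes every simple ideal $\s$ of $\AA$. Let
$(\rho,V)$ be the module attached to $\s$ above.

Assume that $V$ is flat. From $\HH^{r+1}=[\HH^1,\HH^r]$ we get
$\rho(\HH^{r+2})\subset\rho(\HH^r)$ for all $r$. So each $a\in\HH_0$ acts on $V$ like
some $a'\in\HH^2$. For $z\in\s$, the elements $[a,z]$ and $[a',z]$ agree on $V$, and
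vanish on all other irreducible modules. Thus $[a,z]=[a',z]\in\s$.

Assume that $V$ is not flat. Then $\rho([s,[t,u]])\notin\rho(\HH^1)$ for some
$s,t,u\in\RR$. As this bracket is nonzero, the three roots have a connected
non-orthogonality graph, and span a space of dimension $2$ or $3$. If it is a plane,
we add a root which neither lies in it nor is orthogonal to it; such a root exists
because $W$ is irreducible. The reflections whose roots lie in the resulting
$3$-space generate an irreducible subgroup $W_0$ of rank $3$, for which $V$ is not
flat. By proposition \ref{rank3}, $V$ has a splitting for $W_0$.

The admissible elements of $W_0$ are admissible for $W$. This is clear if $W$ is
exceptional. If $W$ is monomial, then $W_0$ is either the monomial group on three
coordinates, or a group $\Sym_4$ generated by non-diagonal reflections, and it is
again clear. So $V$ has a splitting for $W$, and the claim follows from proposition
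\ref{criterion} and lemma \ref{envelope}.

Thus $\AA'$ is a semisimple ideal of $\HH_0$, and $\HH_0=\AA'\oplus\mathfrak z$, where
$\mathfrak z$ is its centralizer. Since $\mathfrak z\subset\BB$ and
$Z(\AA)\subset Z(\BB)$, the ideal $\mathfrak z$ commutes with all of $\AA$. Hence
\begin{equation}\label{zH}
Z(\HH_0)=\mathfrak z\subset Z(\BB),
\end{equation}
and $\HH_0'=\AA'$. \qed

\section{Rotation algebras : centers}

\subsection{Proof of theorem \ref{center}}

We have $\AA=\AA'+\HH^2$ and $Z(\AA)\subset Z(\BB)$. So $Z(\AA)$ is the image of
$\HH^2$ under the projection $\BB\to Z(\BB)$ with kernel $[\BB,\BB]$. An element
$g\in\SS$ is inverted by a reflection. It is thus conjugate to $g^{-1}$ in $\OO$ if and
only if it commutes with an odd element.

Every $g\in\SS$ commutes with an odd element when $W$ is $\Sym_n$ or $G(e,e,n)$ with
$n\geq5$, and when $W=G(2e,e,n)$ with $n\geq3$; this is immediate on monomial matrices.
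The same holds for the exceptional groups. In odd rank, one uses the element $-1$. In
even rank, each irreducible parabolic subgroup of rank $2$ is centralized by a
reflection. Indeed, up to conjugacy, it is the first factor of a reflection subgroup
of type $A_2\times A_1$, $B_2\times B_2$ (in $F_4$ and $G_{29}$),
$I_2(5)\times I_2(5)$ (in $H_4$) or $G(4,2,2)\times G(4,2,2)$ (in $G_{31}$); see
\cite{LT,OT}.

Suppose that there is one class of reflections. Then $\BB=\C\OO$, and $\dim Z(\AA)$ is
the number of pairs $\{C,C^{-1}\}$ of distinct $\OO$-classes contained in $\SS$. It
remains to count them in two cases. In $G(e,e,4)$, the diagonal elements of $\SS$
commute with a reflection, and the non-diagonal ones of order $3$ form a single
$W$-class with even centralizer. This gives one pair. In $G(e,e,3)$, the elements
$g_1^k$ with $2k\neq0$ give $\lfloor(e-1)/2\rfloor$ pairs, and the coset $Tc_0$ gives
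$|T/[T,c_0]|=\gcd(3,e)$ further pairs.

Suppose that there are two classes. By the above, $\HH^2$ has trace $0$ on every
$\OO$-module. Lemma \ref{envelope} then shows that $(1-p_Q)Z(\AA)=0$. So $Z(\AA)$ maps
isomorphically onto the center of the rotation algebra of $W/Q$. This group is
$G(e,e,n)\times\Z/2$ or $\Sym_3\times\Sym_3$, and the result follows. (The counts
above remain valid for $e=1$.) \qed

\subsection{Proof of theorem \ref{equality}}

By theorem \ref{main} and proposition \ref{rank2}, we have to compare $\dim Z(\HH_0)$
with $\dim Z(\AA)$ in rank at least $3$. Let $\nu$ be the number of pairs
$\{E,E^*\}$ of non-selfdual irreducible $\OO$-modules. It is also the number of pairs
of non-real classes of $\OO$. Since all elements of $W$ are real, $\nu$ counts the
$W$-classes of even elements which have an even centralizer and are inverted by an
odd element.

By \eqref{zH}, $Z(\HH_0)$ vanishes on every selfdual simple $\BB$-module. So, if
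$\nu=0$ and there is one class of reflections, then $Z(\HH_0)=0$ and $\AA=\HH_0$. If
$\nu=0$ and there are two classes, both centers map isomorphically onto those
attached to $W/Q$, and equality holds for $W$ exactly when it holds for $W/Q$. The
character tables give $\nu=0$ for $H_3$, $H_4$, $F_4$, $E_7$, $E_8$, which settles
these types.

In the other types, the pairs $\{E,E^*\}$ correspond to the irreducible
representations $\rho$ of $W$ such that $\eps\hookrightarrow\Lambda^2\rho$, through
$\mathrm{Res}_\OO\,\rho=E\oplus E^*$ (see \cite[Lemma 4.1]{IH4}). We use the following
part of \cite[Theorem 1]{IH2}. Distinct such $\rho$ correspond to distinct simple
ideals of $\HH'$. If $\rho=\eta\otimes\Lambda^kU$, with $\eta$ a linear character and
$U$ a possibly non-faithful reflection representation, then $\rho(\HH')$ is the image
of $\sl(U)$. Otherwise $\rho(\HH')=\sp(E\oplus E^*)$.

In the first case $\dim U=2k$ with $k$ odd, and $\rho(\HH_0)\simeq\so(U)$. In the
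second case $\rho(\HH_0)\simeq\gl(E)$. Let $\lambda$ be the number of $\rho$ of the
first kind with $k\geq3$. Then $\dim Z(\HH_0)\geq\nu-\lambda$, with equality if there
is one class of reflections. For $E_6$ we have $\nu=5$ and $\lambda=1$, so
$\AA\neq\HH_0$. Below, congruences are modulo $4$.

\emph{The groups $\Sym_n$, $n\geq4$.} Here $\nu$ counts the partitions of $n$ into
$\ell$ distinct odd parts with $\ell\equiv n+2$. The partition with $\ell=1$ occurs
when $n\equiv3$, and it accounts for $\lambda$. So $\nu>\lambda$ if and only if
$n\geq4,9,18,27$, for $n\equiv0,1,2,3$ respectively. As $\dim Z(\AA)$ is $1=\nu$ for
$n=4$ and $0$ for $n\geq5$, equality holds exactly for $n\leq7$ and
$n\in\{10,11,14,15,19,23\}$.

\emph{Type $B_n$.} The centralizer of an element is even if and only if all its cycles
are negative of even length. The inverting elements then have sign $(-1)^{n/2}$. If
$n\equiv2$ and $n\geq6$, then $\nu$ is the number of partitions of $n/2$, so
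$\nu\geq3>2=\lambda$ and equality fails. If $n\not\equiv2$, then $\nu=0$ and equality
holds exactly when it holds for $\Sym_n$.

\emph{Type $D_n$.} Let $(\alpha;\beta)$ denote the lengths of the positive and negative
cycles; the partition $\beta$ has an even number of parts. The centralizer is even in
two cases only. In the first one, each of $\alpha$ and $\beta$ has distinct odd parts,
and the class is counted by $\nu$ when the total number $\ell$ of parts satisfies
$\ell\equiv n+2$. In the second one, $\alpha$ is empty and $\beta$ has even parts, and
the class is counted when $n\equiv2$. Moreover $\lambda=0$ for $n\equiv0,1$, and
$\lambda=1$ for $n\equiv2,3$.
\begin{itemize}
\item If $n\equiv0$, the classes $(n-1,1;\emptyset)$ and $(\emptyset;n-1,1)$ give
$\nu\geq2>\dim Z(\AA)$.
\item If $n\equiv1$, the class $(1;n-2,1)$ gives $\nu\geq1$.
\item If $n\equiv2$, the second case gives $\nu\geq2$ for $n\geq10$. For $n=6$, the only
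class counted is $(\emptyset;4,2)$.
\item If $n\equiv3$, the class $(n;\emptyset)$ accounts for $\lambda$. Any other class
has $\ell\geq5$, which forces $n\geq15$; and then $(5,3,1;n-10,1)$ is one.
\end{itemize}
So equality holds exactly for $n\in\{6,7,11\}$. \qed

\section{Rational and even associators}\label{secassoc}

We prove theorem \ref{assoc}. The strategy is the one introduced by Drinfeld
\cite{Dr} in type $A$ (see also \cite{BN}): one starts from a complex solution and
uses the fact that two solutions differ by a prounipotent automorphism. We show that
it can be carried out without knowing the equations explicitly.

The Lie algebra $\TT=\bigoplus_{r\geq1}\TT_r$ is generated over $\Q$ by the $t_s$, in
degree $1$. For each flat of codimension $2$, the sum of the $t_s$ such that $s$ fixes
this flat commutes with each of its terms, and these are the defining relations. Let
$\Gamma=W\ltimes\exp\widehat\TT_\C$ and $P=\ker(B\to W)$. We use three classical facts.
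\begin{itemize}
\item The group $B$ is generated by finitely many braided reflections. Their conjugates
have squares which generate $P$, and $H_1(P,\Z)$ is free on the hyperplanes
\cite{BMR}.
\item The graded Lie algebra of the lower central series of $P$, tensored with $\Q$, is
$\TT$ \cite{Ko}.
\item The monodromy of the form $\frac1{i\pi}\sum_st_s\,d\log\alpha_s$, where $\alpha_s$
is an equation of the hyperplane of $s$, is a morphism $B\to\Gamma$ which sends each
braided reflection $\mathbf s$ to a conjugate of $s\exp t_s$ under
$\exp\widehat\TT_\C$ (see \cite{BMR,IH3}).
\end{itemize}

Fix a finite generating set $\Sigma$ of braided reflections which meets all their
conjugacy classes. In the Coxeter case we take the Artin generators. A
\emph{solution} is a family $\phi\in(\exp\widehat\TT_\C)^\Sigma$ such that
$$\Phi_\phi:\mathbf s\longmapsto\phi_{\mathbf s}^{-1}\,(s\exp t_s)\,\phi_{\mathbf s}
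\qquad(\mathbf s\in\Sigma)$$
defines a morphism $B\to\Gamma$. This morphism then has the required form on all
braided reflections. Solutions exist by the third fact. They are defined by polynomial
equations with rational coefficients, each of which involves finitely many homogeneous
components of $\log\phi$.

\begin{lemma}\label{affine}
Let $\phi$ be a solution and $r\geq1$. Consider the solutions $\phi'$ such that
$\log\phi'$ agrees with $\log\phi$ in degrees $<r$. The components of degree $r$ of
these $\log\phi'$ form an affine subspace $A_r(\phi)$ of $(\TT_r\otimes\C)^\Sigma$.
\end{lemma}

\begin{proof}
Let $\phi'$ be such a solution, and let $a,a'$ be the components of degree $r$ of
$\log\phi$ and $\log\phi'$. It suffices to show that $a+z(a'-a)\in A_r(\phi)$ for all
$z\in\C$.

The morphisms $\Phi_\phi$ and $\Phi_{\phi'}$ induce the same isomorphism
$H_1(P,\C)\to\TT_1\otimes\C$. Each of them thus maps the complex Malcev completion of
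$P$ onto $\exp\widehat\TT_\C$, and does so bijectively by the second fact. So there is
an automorphism $\alpha$ of $\exp\widehat\TT_\C$, trivial on the associated graded Lie
algebra, such that $\alpha\circ\Phi_\phi=\Phi_{\phi'}$ on $P$. For $g\in B$, it
intertwines the conjugations by $\Phi_\phi(g)$ and $\Phi_{\phi'}(g)$, as one checks on
$\Phi_\phi(P)$. Hence $\Phi_\phi(g)u\mapsto\Phi_{\phi'}(g)\alpha(u)$, for
$u\in\exp\widehat\TT_\C$, extends $\alpha$ to an automorphism of $\Gamma$.

Put $\psi=\phi^{-1}\phi'$, computed componentwise. For $k\geq0$ we have
$\alpha^k\circ\Phi_\phi=\Phi_{\phi(k)}$, where
$$\phi(k)=\phi\,\psi\,\alpha(\psi)\cdots\alpha^{k-1}(\psi)=\phi\,(\psi\alpha)^k\alpha^{-k}.$$
The last product is taken in the semidirect product with the one-parameter group
through $\alpha$, which is prounipotent. So each homogeneous component of $\log\phi(k)$
is a polynomial in $k$. These polynomials define a solution $\phi(z)$ for every
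$z\in\C$. Now $\log\psi$ begins in degree $r$ with $a'-a$, and so does each
$\log\alpha^j(\psi)$. Therefore $\log\phi(z)$ agrees with $\log\phi$ in degrees $<r$,
and its component of degree $r$ is $a+z(a'-a)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{assoc}]
Suppose that $\phi$ is a solution whose logarithm is rational in degrees $<r$. The
group $\mathrm{Aut}(\C)$ permutes the solutions, so it stabilizes $A_r(\phi)$. This
nonempty affine subspace is thus defined over $\Q$, and it has a rational point. We
may therefore replace $\phi$ by a solution whose logarithm is unchanged in degrees
$<r$ and rational in degree $r$. By induction we get a convergent sequence of
solutions, whose limit is a rational solution.

Assume now that $W$ is a Coxeter group. Let $\tau$ be the automorphism of $B$ which
inverts the Artin generators. Let $\theta$ be the automorphism of $\Gamma$ which fixes
$W$ and acts by $(-1)^r$ on $\TT_r$. Since $\theta((s\exp t_s)^{-1})=s\exp t_s$, we have
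$\theta\circ\Phi_\phi\circ\tau=\Phi_{\theta(\phi)}$. So $\theta$ permutes the solutions.
If $\log\phi$ has no odd component in degrees $<r$, and if $r$ is odd, then $A_r(\phi)$
is stable under $a\mapsto-a$ and hence contains $0$. Choosing this point at each odd
step of the induction, we obtain a rational solution in
$(\exp\widehat\TT_{\mathrm{even}})^\Sigma$.
\end{proof}

\end{document}
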